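\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Surv}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mm}{\mathcal{M}}

\title{Criteria for the Exponential Rate of Almost Sure Convergence of Intrinsic Martingales in Supercritical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(W_n)$ be the intrinsic martingale in a supercritical branching random walk and $W$ its limit. We give a necessary and sufficient condition for the almost sure convergence of $\sum_n e^{an}(W-W_n)$, with no further assumption on the reproduction law. This removes the boundary restriction from a theorem of Iksanov and Meiners and supplies its converse. We also determine exactly when $W-W_n=o(e^{-an})$ and when $W-W_n=O(e^{-an})$ almost surely. Here a logarithmic tail condition appears which has no analogue for Galton--Watson processes. The main tool for the converse is an inequality for Mellin transforms.

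\medskip\noindent
2020 Mathematics Subject Classification: 60J80, 60F15, 60G42, 60K05
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

How fast a normalized supercritical Galton--Watson process approaches its limit is decided by the moments of the offspring law. Asmussen and Hering \cite[Theorem II.4.1]{AH} showed that, for $p\in(1,2)$ and offspring mean $\mathsf m$, the error is a.s.\ $o(\mathsf m^{-n(1-1/p)})$ if and only if the $p$th moment is finite. Iksanov and Meiners \cite{IM} extended the ``if'' part to branching random walks (BRW), leaving out a boundary case. In this paper we find the complete criterion for the BRW.

We use the setting of \cite{IM}. Let $\mm=\sum_{i=1}^J\delta_{X_i}$ be a point process on $\R$, where $J=\infty$ is allowed. Individuals are labelled by finite sequences of positive integers. We write $|u|$ for the generation of $u$ and $u|k$ for its ancestor in generation $k$. The initial individual $\varnothing$ has position $S(\varnothing)=0$. Each individual $u$ has children $ui$, $1\le i\le J(u)$, with positions $S(ui)=S(u)+X_i(u)$, where the $\mm(u)=\sum_{i=1}^{J(u)}\delta_{X_i(u)}$ are independent copies of $\mm=\mm(\varnothing)$. Sums and products over $u$ extend over the individuals that are actually born. Put
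\[
m(r):=\E\sum_{i=1}^J e^{-rX_i}\in(0,\infty],\qquad r\ge0 .
\]
Our only standing assumptions are
\[
m(0)=\E J\in(1,\infty],\qquad m(1)=1,\qquad \Prob(W_1=1)<1,
\]
where
\[
W_n:=\sum_{|u|=n}e^{-S(u)},\qquad n\in\N_0 .
\]
The first gives the survival event $\Surv$ positive probability. The second makes $(W_n)$ a martingale for $\F_n:=\sigma(\mm(u):|u|<n)$, the \emph{intrinsic martingale}, whose a.s.\ limit we call $W$. The third excludes the trivial case $W_n\equiv1$. For $a>0$ we study the series
\begin{equation}\label{eq:series}
\sum_{n\ge0}e^{an}(W-W_n).
\end{equation}

Theorem 1.1 of \cite{IM} states that \eqref{eq:series} converges a.s.\ under three hypotheses. First, $e^am^{1/r}(r)\le1$ for some $r\in(1,2)$. Second, $\E W_1^\vartheta<\infty$ for the least $\vartheta>1$ with $e^{a\vartheta}m(\vartheta)=1$. Third, if $a=-\log\inf_{r\ge1}m^{1/r}(r)$, then, with $m'$ the left derivative,
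\begin{equation}\label{eq:IMextra}
-\frac{\log m(\vartheta)}{\vartheta}<-\frac{m'(\vartheta)}{m(\vartheta)} .
\end{equation}
The $L^p$-convergence of \eqref{eq:series} is treated in \cite{AIPR}. Later work describes the fluctuations of $W-W_n$ under additional hypotheses, by a law of the iterated logarithm in the Gaussian regime \cite{IK} and by distributional limit theorems \cite{IKM}.

Two papers on related sums come closest to our problem. Kolesko and Meiners \cite{KM} consider complex martingales with a critical exponent $\alpha\in(1,2)$. They prove convergence, boundary case included, under a moment of order $x^\alpha\log^{2+\varepsilon}x$. They prove divergence if a moment of order less than $\alpha$ is infinite, and also for $\alpha=2$, under side conditions. Skiredj and Berrada \cite{SB}, following A\"id\'ekon, Hu and Shi \cite{AHS}, study sums of discounted non-negative marks along the rays of the tree. They show that the critical moment is sufficient for boundedness when the marks are independent of the tree. They prove its necessity under a second moment condition on siblings, or under positive drift and an $L\log L$ condition. They also show that for general marks it is not always necessary. No side condition is needed for \eqref{eq:series}.

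\begin{Theorem}\label{Thm:series}
Let $a>0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The series \eqref{eq:series} converges a.s.
\item[(ii)] With positive probability, the population survives and the partial sums of \eqref{eq:series} are bounded.
\item[(iii)] The partial sums of \eqref{eq:series} form a tight sequence.
\item[(iv)] There is an $r\in(0,2)$ such that
\begin{equation}\label{eq:C}
e^a\,m^{1/r}(r)\le1\qquad\text{and}\qquad\E W_1^r<\infty .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Rem}
The value $r=1$ is impossible in \eqref{eq:C}. If \eqref{eq:C} holds with $r<1$, then $\E W_n^r\le m(r)^n\to0$, so $W=0$ a.s. When $\Prob(W>0)>0$, the theorem therefore says that the first two hypotheses of \cite{IM} are necessary and sufficient, and that \eqref{eq:IMextra} can be dropped.
\end{Rem}

The result of Asmussen and Hering concerns the terms of \eqref{eq:series}, and these may tend to zero although the series diverges. To say when, we introduce the condition
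\begin{equation}\label{eq:E}
\E W_1^2<\infty,\qquad e^{2a}m(2)=1,\qquad \E\sum_{i=1}^J(X_i-a)e^{-2X_i}=0,
\end{equation}
which is incompatible with (iv), and the quantities
\[
\ell(x):=\E\sum_{i=1}^J(a-X_i)e^{2(a-X_i)}\1_{\{a-X_i>x\}},\qquad
\Lambda:=\limsup_{x\to\infty}\ \ell(x)\log x .
\]

\begin{Theorem}\label{Thm:terms}
Let $a>0$ and $L:=\limsup_{n\to\infty}e^{an}|W-W_n|$.
\begin{itemize}
\item[(a)] If \eqref{eq:C} holds for some $r\in(0,2)$, then $L=0$ a.s.
\item[(b)] If \eqref{eq:E} holds, then, a.s.\ on $\Surv$, $L$ is zero, positive and finite, or infinite according as $\Lambda$ is zero, positive and finite, or infinite.
\item[(c)] In all other cases $L=\infty$ a.s.\ on $\Surv$.
\end{itemize}
\end{Theorem}

\begin{Cor}\label{Cor:rate}
Almost surely on $\Surv$,
\[
\limsup_{n\to\infty}|W-W_n|^{1/n}=\inf\big\{m^{1/r}(r):\ 0<r\le2,\ \E W_1^r<\infty\big\}.
\]
\end{Cor}

\begin{Exa}[Galton--Watson processes]
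Let $\mathsf m=\E J<\infty$, $X_i=\log\mathsf m$ and $a=(1-1/p)\log\mathsf m$ with $p\in(1,2)$. Then $e^am^{1/r}(r)=\mathsf m^{1/r-1/p}$. Hence (iv) means $\E J^p<\infty$, and \eqref{eq:E} fails. Theorem \ref{Thm:terms} gives both directions of the result of Asmussen and Hering.
\end{Exa}

\begin{Exa}[Gaussian displacements]
Let $J=2$ and let $X_1,X_2$ be independent normal with variance $\beta^2$ and mean $\beta^2/2+\log2$, where $0<\beta<\beta_c:=\sqrt{2\log2}$. Then $r^{-1}\log m(r)=(r-1)(\beta^2-\beta_c^2/r)/2$, which is minimal at $r=\beta_c/\beta$. Take for $a$ the optimal exponent given by Corollary \ref{Cor:rate}. If $\beta>\beta_c/2$, then $a=(\beta_c-\beta)^2/2$ and \eqref{eq:series} converges a.s., although \eqref{eq:IMextra} fails. If $\beta=\beta_c/2$, the series diverges but $L=0$. If $\beta<\beta_c/2$, then $a=(\log2-\beta^2)/2$ and $L=\infty$.
\end{Exa}

\begin{Exa}[All cases of Theorem \ref{Thm:terms}(b) occur]
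Let $T$ be centred and bounded above, with $\Prob(T<-x)\sim x^{-1}(\log x)^{-1-\gamma}$ for some $\gamma>0$. Put $a=\log\E e^T$ and let the $X_i-a$ be the points of a Poisson process with intensity $e^{2y}\Prob(T\in dy)$. Then $e^{ar}m(r)=\E e^{(2-r)T}$ and $\E(W_1-1)^2=m(2)$, so the standing assumptions and \eqref{eq:E} hold. Further, $\ell(x)\sim\gamma^{-1}(\log x)^{-\gamma}$. Hence, a.s.\ on $\Surv$, we have $L=0$ for $\gamma>1$, $0<L<\infty$ for $\gamma=1$, and $L=\infty$ for $\gamma<1$.
\end{Exa}

Section \ref{sec:sums} contains two results on sums over the whole family tree. They are applied in Section \ref{sec:series} to prove Theorem \ref{Thm:series}. Theorem \ref{Thm:terms} and Corollary \ref{Cor:rate} are proved in Section \ref{sec:terms}.

\section{Two results for sums over the family tree}\label{sec:sums}

Fix $a>0$ and put
\[
V(u):=S(u)-a|u|,\qquad Z_u:=e^{-V(u)},\qquad m_a(r):=\E\sum_{|u|=1}Z_u^r=e^{ar}m(r).
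\]
The function $m_a$ is convex and, by Fatou's lemma, lower semicontinuous. It is continuous on every compact interval at whose endpoints it is finite. Note that $m_a(0)>1$ and $m_a(1)=e^a>1$. For a functional $\Psi$ of the BRW, $[\Psi]_u$ denotes the same functional of the BRW rooted at $u$. The letters $c,C$ stand for positive finite constants that may change from line to line.

Let $\T_+$ be the set of individuals $u$ with $V(u|k)\ge0$ for all $k\le|u|$. Call $v$ a \emph{record} if $V(v)<V(v|k)$ for all $k<|v|$; in particular, $\varnothing$ is a record. Cutting an ancestral line where $V$ first attains its minimum, we see that
\begin{equation}\label{eq:cut}
\text{each individual is uniquely of the form $vw$, with $v$ a record and $w\in[\T_+]_v$.}
\end{equation}

\begin{Theorem}\label{Thm:upper}
Let $r>0$, and let $g:(0,\infty)\to[0,\infty)$ be non-decreasing with $\int_0^1g(z)z^{-r-1}dz<\infty$.
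\begin{itemize}
\item[(a)] If $m_a(r)=1$, then the number of records is a.s.\ finite, and $\E\sum_{u\in\T_+}g(zZ_u)<\infty$ for every $z>0$.
\item[(b)] If $m_a(r)\le1$, then $\sum_ug(Z_u)<\infty$ a.s.
\end{itemize}
\end{Theorem}

The use of ladder epochs for such sums is not new; see \cite{BuK,KM,SB}. The next result is a partial converse and is our main tool. Write $\widehat g(p):=\int_0^\infty g(z)z^{-p-1}dz$.

\begin{Theorem}\label{Thm:Mellin}
Let $\vartheta\in(1,2]$ be such that $m_a(\vartheta)=1$ and $m_a>1$ on $[0,\vartheta)$. Let $g:(0,\infty)\to[0,1]$ be non-decreasing with $g(0+)=0$. Suppose that the event
\[
\Surv\cap\Big\{\sum_ug(zZ_u)<\infty\text{ for some }z>0\Big\}
\]
has positive probability. Then there are $\alpha\in(0,1)$, $p_0\in(1,\vartheta)$ and $C<\infty$ such that, for all $p\in[p_0,\vartheta)$,
\begin{equation}\label{eq:Mellin}
\widehat g(p)<\infty\qquad\text{and}\qquad\widehat g(p)\le C\big(1+(\E W_1^p)^\alpha\big).
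\end{equation}
\end{Theorem}

What matters is that $\alpha<1$. We shall take a function $g$ for which $\widehat g(p)$ is comparable to $\E W_1^p$, and \eqref{eq:Mellin} will then bound this moment uniformly in $p<\vartheta$. The proof linearizes the functional equation of the smoothing transform, as in Durrett and Liggett \cite{DL}. It needs two lemmas, the first of which is the familiar zero--one law.

\begin{Lemma}\label{Lem:01}
Let $E\supseteq\Surv^c$ be an event which is \emph{hereditary}, that is, $\1_E\le[\1_E]_u$ for every individual $u$. Then $\Prob(E)=1$ or $\Prob(E\cap\Surv)=0$.
\end{Lemma}

\begin{proof}
Let $s=\Prob(E)<1$ and let $J_n$ be the size of generation $n$. Then $s\le\E s^{J_n}$, where $s^\infty=0$. Since $J_n\to\infty$ a.s.\ on $\Surv$, we obtain $s\le\Prob(\Surv^c)$.
\end{proof}

For $n\in\N$ and $b\in(0,1)$, let $N(n,b)$ be the number of $u$ with $|u|=n$ and $Z_u\ge b$. It is integrable, being at most $e^{an}W_n/b$.

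\begin{Lemma}\label{Lem:apriori}
Let $q>0$ and $m_a>1$ on $[0,q]$. Let $\phi:(0,\infty)\to[0,1]$ be non-decreasing with $\phi(0+)=0$. Suppose there is a $\delta\in(0,1]$ such that, for all $n$ and $b$,
\begin{equation}\label{eq:super}
\phi(z)\ge\delta\,\E\Big[1-\big(1-\delta\phi(\delta bz)\big)^{N(n,b)}\Big]\qquad\text{for all sufficiently small }z .
\end{equation}
Then $\phi(z)\le Cz^q$ for all $z>0$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:many}
\sup_{n,b}\ b^q\,\E N(n,b)=\infty .
\end{equation}
Retain only the children with $i\le k$ and $|X_i-a|\le k$, and let $m_{a,k}$ be the corresponding version of $m_a$. The functions $m_{a,k}$ are smooth and increase to $m_a$. By compactness, $m_{a,k}>1$ on $[0,q]$ for some $k$. Let $\rho>1$ be the minimum of $m_{a,k}$ on $[0,q]$, attained at $r$. Let $(T_n')$ be the random walk with step law $\rho^{-1}\E\sum_iZ_i^r\delta_{V(i)}$, the sum being over the retained children. Its drift is $d=-m_{a,k}'(r)/\rho$. We have $d\le0$ if $r=0$, $d=0$ if $0<r<q$, and $d\ge0$ if $r=q$. In each case $rd=qd^+$. For $\varepsilon>0$ and $b=e^{-n(d^++\varepsilon)}$, the many-to-one formula gives
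\[
b^q\,\E N(n,b)\ge b^q\rho^n\,\E e^{rT_n'}\1_{\{|T_n'-nd|\le\varepsilon n\}}
\ge(\rho e^{-2q\varepsilon})^n\,\Prob(|T_n'-nd|\le\varepsilon n).
\]
For small $\varepsilon$ this tends to infinity by the law of large numbers, which proves \eqref{eq:many}.

Choose $n,b$ with $\delta^2\E N(n,b)>(\delta b)^{-q}$. Since $\E[1-(1-t)^{N(n,b)}]\sim t\,\E N(n,b)$ as $t\downarrow0$, \eqref{eq:super} yields $\phi(\delta bz)\le(\delta b)^q\phi(z)$ for all small $z$. Iterate this and use that $\phi$ is monotone and bounded.
\end{proof}

If $m_a(r)=1$, the many-to-one formula (see \cite[Chapter 1]{Shi}) defines a zero-delayed random walk $(T_n)$ by
\begin{equation}\label{eq:m21}
\E f(T_0,\dots,T_n)=\E\sum_{|u|=n}Z_u^r\,f\big(V(u|0),\dots,V(u)\big),\qquad f\ge0 .
\end{equation}
Here $\Prob(T_1=0)<1$, as otherwise $m_a\equiv1$. Put $\tau:=\inf\{n:T_n<0\}$ and
\[
U_+:=\sum_{n\ge0}\Prob(T_n\in\cdot\,,\ \tau>n),\qquad
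U_-:=\sum_{n\ge0}\Prob(-T_n\in\cdot\,,\ T_n<T_k\text{ for all }k<n).
\]
Then $U_-$ is the renewal measure of the strict descending ladder heights. By duality \cite[XII.2]{Feller}, $U_+$ is that of the weak ascending ladder heights. The laws of these heights may be defective, but neither is $\delta_0$. Hence
\begin{equation}\label{eq:U}
\sup_{x\ge0}U_\pm([x,x+1])<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:upper}]
(a) By \eqref{eq:m21} and \eqref{eq:U}, the expected number of records is $\int e^{-ry}U_-(dy)<\infty$. Likewise,
\[
\E\sum_{u\in\T_+}g(zZ_u)=\int e^{ry}g(ze^{-y})\,U_+(dy)\le C\sum_{k\ge0}e^{rk}g(ze^{-k}).
\]
As $g$ is monotone, the last series is at most $Cz^r\int_0^{ez}g(t)t^{-r-1}dt<\infty$.

(b) Increasing $a$ increases each $g(Z_u)$, so we may assume $m_a(r)=1$. By (a), almost surely $[\sum_{w\in\T_+}g(zZ_w)]_v<\infty$ for all $v$ and all $z>0$. By \eqref{eq:cut}, $\sum_ug(Z_u)$ is a sum of finitely many such terms, one for each record $v$, with $z=Z_v$.
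\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Mellin}]
The event that $\sum_ug(zZ_u)<\infty$ for some $z>0$ is hereditary, so it has probability one by Lemma \ref{Lem:01}. Define
\[
\phi(z):=1-\E\prod_u\big(1-g(zZ_u)\big),\qquad z>0 .
\]
This function is non-decreasing, $g\le\phi\le1$, and $\phi(0+)=0$ by dominated convergence. Conditioning on $\F_n$ and discarding the factors with $|u|<n$ gives
\[
1-\phi(z)\le\E\prod_{|u|=n}\big(1-\phi(zZ_u)\big)\le\E\big(1-\phi(bz)\big)^{N(n,b)} .
\]
Thus Lemma \ref{Lem:apriori} applies with $\delta=1$, and $\phi(z)\le C_qz^q$ for every $q\in(0,\vartheta)$. In particular, $\widehat g(p)\le\widehat\phi(p)<\infty$ for all $p\in(0,\vartheta)$.

Fix $1<q<p_0<\vartheta$ and let $p\in[p_0,\vartheta)$. The constants below do not depend on $p$. Put
\[
\psi(z):=1-\E\prod_{i}\big(1-\phi(zZ_i)\big),\qquad s(z):=\sum_i\phi(zZ_i),
\]
where $i$ runs through the first generation. Conditioning on $\F_1$ yields $1-\phi=(1-g)(1-\psi)$, whence $\phi-\psi=g(1-\psi)\ge g(1-\phi)$. Further, $\prod_i(1-\phi(zZ_i))\le e^{-s(z)}$, and $e^{-s}\le1-s+\min(s,s^2)$ for $s\ge0$. Therefore
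\[
g(z)\big(1-\phi(z)\big)\le\phi(z)-\E s(z)+\E\min\big(s(z),s(z)^2\big).
\]
We integrate this against $z^{-p-1}dz$. The first two terms on the right contribute $(1-m_a(p))\widehat\phi(p)$, which is finite and non-positive. Since $\phi\le1/2$ near $0$ and $g\le1$, we obtain
\begin{equation}\label{eq:nonlinear}
\widehat g(p)\le C+2\,\E\int_0^\infty\min\big(s(z),s(z)^2\big)z^{-p-1}dz .
\end{equation}
Write $\|Z\|_r:=(\sum_iZ_i^r)^{1/r}$. Then $s(z)\le C(z\|Z\|_q)^q$. As $q<p_0\le p<2<2q$, the substitution $t=z\|Z\|_q$ bounds the integral in \eqref{eq:nonlinear} by
\[
C\Big(\frac1{p-q}+\frac1{2q-p}\Big)\|Z\|_q^p\le C\|Z\|_q^p .
\]
Define $\alpha\in(0,1)$ by $1/q=\alpha+(1-\alpha)/\vartheta$. By H\"older's inequality, $\|Z\|_q\le\|Z\|_1^\alpha\|Z\|_\vartheta^{1-\alpha}$. Here $\|Z\|_1=e^aW_1$ and $\E\|Z\|_\vartheta^p\le m_a(\vartheta)^{p/\vartheta}=1$. A second application of H\"older's inequality gives $\E\|Z\|_q^p\le e^{2a}(\E W_1^p)^\alpha$, and \eqref{eq:Mellin} follows.
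\end{proof}

\section{Proof of Theorem \ref{Thm:series}}\label{sec:series}

Let $\eta:=W_1-1$, $\eta_u:=[\eta]_u$, $\sigma^2:=\E\eta^2\in(0,\infty]$ and
\[
\Delta_n:=e^{an}(W_{n+1}-W_n)=\sum_{|u|=n}Z_u\eta_u,\qquad
M_n:=\sum_{k<n}\Delta_k,\qquad Q_n:=\sum_{|u|=n}Z_u^2 .
\]
Given $\F_n$, the $\eta_u$ with $|u|=n$ are independent copies of the centred variable $\eta$. Thus $(M_n)$ is a martingale. Put $r_n:=e^{an}(W-W_n)$ and $A_n:=\sum_{k<n}r_k$. Then
\begin{align}
\Delta_n&=r_n-e^{-a}r_{n+1},& r_n&=\sum_{k\ge0}e^{-ak}\Delta_{n+k},\label{eq:rDelta}\\
M_n&=A_n-e^{-a}(A_{n+1}-A_1),& A_n&=\sum_{k\ge0}e^{-ak}(M_{n+k}-M_k).\label{eq:AM}
\end{align}
So, pathwise, $(A_n)$ converges or is bounded exactly when $(M_n)$ does or is, an observation which for convergence goes back to \cite{AIPR}. Also, tightness of $(A_n)$ implies that of $(M_n)$. We shall use L\'evy's form of the Borel--Cantelli lemma: for events $E_n\in\F_{n+1}$, almost surely, infinitely many $E_n$ occur if and only if $\sum_n\Prob(E_n\,|\,\F_n)=\infty$.

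\begin{Lemma}\label{Lem:suff}
If (iv) holds, then $(M_n)$ converges a.s.
\end{Lemma}

\begin{proof}
Let $g(z):=\E\min(z^2\eta^2,z|\eta|)$ and let $r$ be as in \eqref{eq:C}. If $r\in(1,2)$, then $\widehat g(r)=C\,\E|\eta|^r<\infty$. If $r<1$, then $\int_0^1g(z)z^{-r-1}dz<\infty$ because $g(z)\le2z$. By Theorem \ref{Thm:upper}(b), the $\F_n$-measurable variables $G_n:=\sum_{|u|=n}g(Z_u)$ are a.s.\ summable.

We now truncate as in \cite{AH,IM}. Put $\eta_u':=\eta_u\1_{\{Z_u|\eta_u|\le1\}}$ and
\[
\Delta_n':=\sum_{|u|=n}Z_u\big(\eta_u'-\E(\eta_u'\,|\,\F_n)\big),\qquad\Delta_n'':=\Delta_n-\Delta_n' .
\]
Then $\E(\Delta_n'^2\,|\,\F_n)\le G_n$ and $\E(|\Delta_n''|\,|\,\F_n)\le2G_n$. Let $K\in\N$ and $I_n:=\1_{\{G_0+\dots+G_n\le K\}}$. The partial sums of $\sum_nI_n\Delta_n'$ form an $L^2$-bounded martingale, and $\E\sum_nI_n|\Delta_n''|\le2K$. Hence $(M_n)$ converges a.s.\ on $\{\sum_nG_n\le K\}$, and $K$ is arbitrary.
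\end{proof}

For an integrable functional $\zeta$ of the BRW, let $\widetilde\zeta$ be the difference of two independent copies of $\zeta$, and put $g_\zeta(z):=\Prob(z|\widetilde\zeta|>1)$. For every $\F_n$-measurable $\Xi$ and $x>0$,
\begin{equation}\label{eq:Levy}
1-\prod_{|u|=n}\Big(1-g_\zeta\Big(\frac{Z_u}{2x}\Big)\Big)\le4\,\Prob\Big(\Big|\Xi+\sum_{|u|=n}Z_u[\zeta]_u\Big|>x\,\Big|\,\F_n\Big).
\end{equation}
Indeed, given $\F_n$, symmetrization costs a factor $2$. A second factor $2$ comes from L\'evy's inequality $\Prob(\sup_j|\xi_j|>y)\le2\Prob(|\sum_j\xi_j|>y)$ for convergent series of independent symmetric variables \cite[Proposition 2.3]{LT}.

\begin{Lemma}\label{Lem:nec}
\begin{itemize}
\item[(a)] Almost surely on $\{\sup_n|\Delta_n|<\infty\}$, we have $\sum_ug_\eta(zZ_u)<\infty$ for some $z>0$, and $\sup_nQ_n<\infty$.
\item[(b)] If $\sigma^2<\infty$, then $\sum_nQ_n<\infty$ a.s.\ on $\{\sup_n|M_n|<\infty\}$.
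\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $x\in\N$ and $p_n:=\Prob(|\Delta_n|>x\,|\,\F_n)$. We work on $\{\sup_n|\Delta_n|\le x\}$, where $\sum_np_n<\infty$ a.s. With $z=1/(2x)$, \eqref{eq:Levy} gives
\[
1-\exp\Big(-\sum_{|u|=n}g_\eta(zZ_u)\Big)\le4p_n .
\]
The sum in the exponent is finite for each $n$, because $g_\eta(y)\le y\,\E|\widetilde\eta|$. Hence $\sum_ug_\eta(zZ_u)<\infty$. Since $\eta$ is non-degenerate, $g_\eta(y)>0$ for large $y$, and so $\sup_uZ_u<\infty$.

The characteristic function $\chi$ of $\eta$ satisfies $|\chi(s)|\le e^{-cs^2}$ for $|s|\le s_0$, with some $s_0>0$ \cite[Chapter 1]{Petrov}. Almost surely on our event, for every rational $t\in(0,1/x)$ with $t\sup_uZ_u\le s_0$,
\[
e^{-ct^2Q_n}\ge\prod_{|u|=n}|\chi(tZ_u)|\ge\E(\cos t\Delta_n\,|\,\F_n)\ge(1-p_n)\cos1-p_n .
\]
As $p_n\to0$, the sequence $(Q_n)$ is bounded.

(b) This is of the type considered by Gundy \cite{Gundy}; we give a direct proof. For $K\in\N$ let $\nu:=\inf\{k:|M_k|>K\text{ or }Q_k>K\}$ and $t_n:=\E\sum_{k<n\wedge\nu}Q_k\le nK$. Then
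\[
\E M_{n\wedge\nu}^2=\sigma^2t_n\qquad\text{and}\qquad|M_{n\wedge\nu}|\le K+\max_{k<n\wedge\nu}|\Delta_k| .
\]
Write $\eta=\eta^{(1)}+\eta^{(2)}$, where both terms are centred functions of $\eta$, the first is bounded, and the second has variance at most $\sigma^2/4$. Split $\Delta_k=\Delta_k^{(1)}+\Delta_k^{(2)}$ accordingly. On $\{k<\nu\}$,
\[
\E\big((\Delta_k^{(1)})^4\,\big|\,\F_k\big)\le CQ_k^2\le CKQ_k,\qquad
\E\big((\Delta_k^{(2)})^2\,\big|\,\F_k\big)\le\sigma^2Q_k/4 .
\]
Bounding the maxima of the fourth and second powers by their sums, we get
\[
\sigma\sqrt{t_n}\le K+(CKt_n)^{1/4}+\sigma\sqrt{t_n}/2 .
\]
So $(t_n)$ is bounded, and $\sum_kQ_k<\infty$ a.s.\ on $\{\nu=\infty\}$. By (a), a.s.\ on $\{\sup_n|M_n|<\infty\}$ we have $\nu=\infty$ for some $K$.
\end{proof}

Suppose that (iv) fails. Then $m_a>1$ on $[0,1]$, since $\E W_1^r\le1$ for $r\le1$. If $m_a(r)\le1$ for some $r\in(1,2]$, then $m_a$ is continuous on $[1,r]$, and the equation $m_a=1$ has a least root $\vartheta\in(1,2]$. This leaves three cases:
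\begin{itemize}
\item[(I)] $m_a>1$ on $[0,2]$;
\item[(II)] $\vartheta\in(1,2]$ and $\E W_1^\vartheta=\infty$;
\item[(III)] $\vartheta=2$ and $\E W_1^2<\infty$.
\end{itemize}

\begin{Lemma}\label{Lem:cases}
In Cases (I) and (II), $\sup_n|\Delta_n|=\infty$ a.s.\ on $\Surv$. In all three cases, $\sup_n|M_n|=\infty$ a.s.\ on $\Surv$.
\end{Lemma}

\begin{proof}
{\sc Case} (I). Suppose that $(\Delta_n)$ is bounded with positive probability on $\Surv$. The event $\{\sup_nQ_n<\infty\}$ is hereditary, since $Q_{n+|u|}\ge Z_u^2[Q_n]_u$. By Lemmas \ref{Lem:nec}(a) and \ref{Lem:01} it has probability one. The same inequality shows that $\phi(z):=\Prob(z^2\sup_nQ_n>1)$ satisfies \eqref{eq:super} with $\delta=1$. By lower semicontinuity, $m_a>1$ on $[0,q]$ for some $q>2$. Lemma \ref{Lem:apriori} now gives $\E\sup_nQ_n<\infty$. This contradicts $\E Q_n=m_a(2)^n\to\infty$.

{\sc Case} (II). Under the same supposition, Lemma \ref{Lem:nec}(a) shows that Theorem \ref{Thm:Mellin} applies to $g=g_\eta$. We have $\widehat g(p)=\E|\widetilde\eta|^p/p$, and $\E|\eta|^p\le\E|\widetilde\eta|^p$ for $p\ge1$ by Jensen's inequality. Thus, for $p\in[p_0,\vartheta)$,
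\[
\E W_1^p\le2+4\widehat g(p)<\infty\qquad\text{and}\qquad\E W_1^p\le C\big(1+(\E W_1^p)^\alpha\big).
\]
Since $\alpha<1$, these moments are bounded uniformly in $p$. Fatou's lemma gives $\E W_1^\vartheta<\infty$, a contradiction.

{\sc Case} (III). Suppose that $(M_n)$ is bounded with positive probability on $\Surv$. By Lemma \ref{Lem:nec}(b), Theorem \ref{Thm:Mellin} applies to $g(z)=\min(z^2,1)$. As $p\uparrow2$, we have $\widehat g(p)\ge1/(2-p)\to\infty$ while $\E W_1^p$ stays bounded. This contradicts \eqref{eq:Mellin}.
\end{proof}

The idea behind the next lemma, that a weak form of convergence forces subcritical moments, also appears in \cite{KM}.

\begin{Lemma}\label{Lem:tight}
If $m_a>1$ on $[0,1]$ and $(M_n)$ is tight, then $(M_n)$ converges a.s.
\end{Lemma}

\begin{proof}
Let $\phi(z):=\sup_k\Prob(z|M_k|>1)$, so that $\phi(0+)=0$. Fix $n$ and $b$. Since $M_{n+k}=M_n+\sum_{|u|=n}Z_u[M_k]_u$, inequality \eqref{eq:Levy} with $x=1/z$ gives
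\[
\E\Big[1-\big(1-g_{M_k}(bz/2)\big)^{N(n,b)}\Big]\le4\phi(z).
\]
If $z$ is so small that $\phi(bz/2)\le1/2$, then
\[
g_{M_k}(bz/2)\ge\Prob\Big(|M_k|>\frac4{bz}\Big)\,\Prob\Big(|M_k|\le\frac2{bz}\Big)\ge\frac12\,\Prob\Big(\frac{bz}4|M_k|>1\Big).
\]
Taking the supremum over $k$, we obtain \eqref{eq:super} with $\delta=1/4$. By lower semicontinuity, $m_a>1$ on $[0,q]$ for some $q>1$. Lemma \ref{Lem:apriori} gives $\phi(z)\le Cz^q$, so the martingale $(M_n)$ is bounded in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:series}]
By Lemma \ref{Lem:suff} and \eqref{eq:AM}, (iv) implies (i). Clearly (i) implies (ii) and (iii). If (iv) fails, then $(M_n)$ is a.s.\ unbounded on $\Surv$ by Lemma \ref{Lem:cases}, and hence not tight by Lemma \ref{Lem:tight}. In view of \eqref{eq:AM}, both (ii) and (iii) then fail.
\end{proof}

\section{Proof of Theorem \ref{Thm:terms}}\label{sec:terms}

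Only Case (III) requires further work, and we assume it in the three lemmas below. Let $(T_n)$ be given by \eqref{eq:m21} with $r=2$. For $s\in(0,1]$ we have $\E e^{sT_1}=m_a(2-s)\in(1,\infty)$. Thus $T_1^+$ has all moments and, by monotone convergence,
\[
\E T_1=\lim_{s\downarrow0}s^{-1}(\E e^{sT_1}-1)\in[0,\infty).
\]
Condition \eqref{eq:E} is precisely Case (III) together with $\E T_1=0$. Indeed, \eqref{eq:E} implies $m_a(2-s)=\E e^{sT_1}>1$ for $s\in(0,2]$ by Jensen's inequality. Note also that $\ell(x)=\E T_1^-\1_{\{T_1^->x\}}$.

Let $R(x):=U_-([0,x])$ for $x\ge0$ and $R(x):=0$ for $x<0$. On $[0,\infty)$ this renewal function is non-decreasing and subadditive, with $R(0)=1$ and $R(x)\le C(1+x)$. Because $(T_n)$ does not drift to $-\infty$, we have (see \cite{Tanaka,BD})
\begin{equation}\label{eq:harmonic}
R(x)=\E R(x+T_1),\qquad x\ge0 .
\end{equation}
Put
\[
\Lambda^*:=\limsup_{x\to\infty}\frac{\log x}{R(x)} .
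\]

\begin{Lemma}\label{Lem:R}
If $\E T_1>0$, then $\Lambda^*=\infty$. If $\E T_1=0$, then $c\Lambda\le\Lambda^*\le C\Lambda$.
\end{Lemma}

\begin{proof}
If $\E T_1>0$, the descending ladder height is defective and $R$ is bounded. Let $\E T_1=0$. Denote by $H_+$ the first weak ascending ladder height and put $H:=-T_\tau$. Both are a.s.\ finite. Splitting off the last step and using duality, we find for $t\ge0$
\[
\Prob(H_+>t)=\int\Prob(T_1>t+y)\,U_-(dy),\qquad
\Prob(H>t)=\int\Prob(T_1^->t+y)\,U_+(dy).
\]
The first identity gives $\E H_+\le\E T_1^+R(T_1^+)<\infty$. By Wald's identity and \eqref{eq:U}, $cy\le U_+([0,y))\le C(1+y)$ for $y>0$. The second identity then yields, for $t\ge1$,
\[
c\,\ell(2t)\le c'\,\E(T_1^--t)^+\le\Prob(H>t)\le C\ell(t).
\]
Erickson's inequality \cite[Lemma 1]{Erickson} states that $x\le R(x)\,\E\min(H,x)\le2x$. Moreover,
\[
\Prob(H>x)\le x^{-1}\E\min(H,x)\le x^{-1/2}+\Prob(H>\sqrt x\,).
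\]
Hence $c\,\ell(2x)\le1/R(x)\le x^{-1/2}+C\ell(\sqrt x\,)$ for $x\ge1$, and the claim follows.
\end{proof}

The next lemma uses the truncated derivative martingale of Biggins and Kyprianou \cite{BK}. For walks with finite variance or in a stable domain of attraction, more precise asymptotics of $Q_n$ in probability are known \cite{AS,BM}. We need almost sure bounds that hold without such assumptions.

\begin{Lemma}\label{Lem:Q}
\begin{itemize}
\item[(a)] $\liminf_{n\to\infty}R(n)Q_n>0$ a.s.\ on $\Surv$.
\item[(b)] If $\Lambda^*<\infty$, then $\limsup_{n\to\infty}Q_n\log n\le\Theta\Lambda^*$ for an a.s.\ finite random variable $\Theta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $h(z):=z^2R(-\log z)$, so that $h(z)\le C\min(z,z^{3/2})$ for all $z>0$. Put
\[
D_n:=\sum_{|u|=n,\,u\in\T_+}h(Z_u),\qquad\Gamma_u:=\sum_{i=1}^{J(u)}h(Z_{ui}).
\]
Then $D_{n+1}=\sum_{|u|=n,\,u\in\T_+}\Gamma_u$. For $u\in\T_+$ with $|u|=n$, \eqref{eq:harmonic} gives $\E(\Gamma_u\,|\,\F_n)=h(Z_u)$. Thus $(D_n)$ is a non-negative martingale with mean one. Let $D$ be its a.s.\ limit.

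(a) We have $\Gamma_u\le C\min(s,s^{3/2})$ with $s=\sum_iZ_{ui}=e^aZ_u[W_1]_u$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_jd_j|^p\le2\sum_j\E|d_j|^p$ for martingale differences $d_j$ and $p\in[1,2]$. We apply it with $p=3/2$, first across the generations and then, conditionally, within each generation. This gives
\[
\sup_n\E|D_n-1|^{3/2}\le C\,\E\sum_{u\in\T_+}g(Z_u),\qquad g(z):=\E\min\big((zW_1)^{3/2},(zW_1)^{9/4}\big).
\]
Since $\widehat g(2)=C\,\E W_1^2<\infty$, the right-hand side is finite by Theorem \ref{Thm:upper}(a). So $\E D=1$.

If $V(u)>4an$, then $h(Z_u)\le Ce^{-2an}Z_u$. Hence
\[
D_n\le R(4an)Q_n+Ce^{-an}W_n\le CR(n)Q_n+Ce^{-an}W_n,\qquad n\ge1 .
\]
It follows that the hereditary event $\{\liminf_nR(n)Q_n=0\}$ has probability less than one. Lemma \ref{Lem:01} proves (a).

(b) By Lemma \ref{Lem:R}, $\E T_1=0$. As $\Prob(T_1=0)<1$, the law of $T_1$ is non-degenerate. Put
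\[
Q_n^+:=\sum_{|u|=n,\,u\in\T_+}Z_u^2,\qquad B_n:=\sum_{|u|=n,\,u\in\T_+}Z_u^2\1_{\{V(u)\le n^{1/5}\}} .
\]
Then $Q_n^+\le B_n+D_n/R(n^{1/5})$. We claim that $B_n\log n\to0$ a.s.

Let $\pi_n:=\Prob(T_n\in\cdot\,,\tau>n)$ and $\mu_n:=\Prob(T_n\in\cdot\,,T_n\ge0)$. The Spitzer--Baxter identity \cite[XVIII.3]{Feller} reads
\[
\sum_{n\ge0}s^n\int e^{-ty}\pi_n(dy)=\exp\Big(\sum_{k\ge1}\frac{s^k}k\int e^{-ty}\mu_k(dy)\Big),\qquad0\le s<1,\ t\ge0 .
\]
Differentiating in $s$ and comparing coefficients gives $n\pi_n=\sum_{k=1}^n\mu_k*\pi_{n-k}$. The concentration inequality for sums of non-degenerate i.i.d.\ variables \cite[Chapter 2]{Petrov} gives $\mu_k([0,y])\le Cy/\sqrt k$ for $y\ge1$. Together with \eqref{eq:U}, this yields
\[
\sum_{n\le N}n\,\pi_n([0,y])\le U_+([0,y])\sum_{k=1}^N\mu_k([0,y])\le Cy^2\sqrt N .
\]
Since $\E B_n=\pi_n([0,n^{1/5}])$, the choice $y=N^{1/5}$ shows that $\sum_{N/2<n\le N}\E B_n\le CN^{-1/10}$. Summing over dyadic $N$, we get $\sum_n\E B_n\log n<\infty$, which proves the claim.

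Consequently $\limsup_nQ_n^+\log n\le5D\Lambda^*$ a.s. By \eqref{eq:cut}, $Q_n=\sum_vZ_v^2[Q_{n-|v|}^+]_v$, where $v$ runs through the records with $|v|\le n$. There are finitely many records, so (b) holds with $\Theta=5\sum_{v\text{ record}}Z_v^2[D]_v$.
\end{proof}

The last lemma compares $\Delta_n$ with a normal variable by Lindeberg's replacement method.

\begin{Lemma}\label{Lem:Gauss}
Let $L':=\limsup_n|\Delta_n|$, and read $e^{-1/0}$ as $0$. Almost surely, for every rational $x>0$,
\begin{align}
\sum_n\exp\Big(-\frac{x^2}{2\sigma^2Q_n}\Big)<\infty\quad&\Longrightarrow\quad L'\le2x,\label{eq:up}\\
\sum_n\exp\Big(-\frac{8x^2}{\sigma^2Q_n}\Big)=\infty\quad&\Longrightarrow\quad L'\ge x.\label{eq:low}
\end{align}
\end{Lemma}

\begin{proof}
Let $g(z):=\E\min(z|\eta|,z^3|\eta|^3)$. Then $\widehat g(2)=2\sigma^2$, so $\sum_ug(Z_u)<\infty$ a.s.\ by Theorem \ref{Thm:upper}(b). As $g$ is positive and non-decreasing, $\sup_{|u|=n}Z_u\to0$ a.s. Put
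\[
v(z):=\E(z\eta)^2\1_{\{z|\eta|\le1\}},\qquad s_n^2:=\sum_{|u|=n}v(Z_u).
\]
Since $v(z)/z^2\uparrow\sigma^2$ as $z\downarrow0$, we have a.s.
\begin{equation}\label{eq:sn}
\sigma^2Q_n/2\le s_n^2\le\sigma^2Q_n\qquad\text{for all large }n .
\end{equation}

Choose a smooth $f$ with $\1_{\{|y|>2x\}}\le f(y)\le\1_{\{|y|>x\}}$. By Taylor's formula, for all $y,w\in\R$,
\[
\big|f(y+w)-f(y)-f'(y)w-\tfrac12f''(y)w^2\1_{\{|w|\le1\}}\big|\le C_f\min(|w|,|w|^3).
\]
Thus $\E f(y+z\eta)$ differs from $f(y)+f''(y)v(z)/2$ by at most $C_fg(z)$. Let $\mathcal N$ be standard normal and independent of the BRW. Then $\E f(y+\sqrt{v(z)}\,\mathcal N)$ differs from the same quantity by at most $C_fv(z)^{3/2}$, and $v(z)^{3/2}\le g(z)$ by Jensen's inequality.

Given $\F_n$, replace the terms $Z_u\eta_u$ of $\Delta_n$ one at a time by independent centred normal variables with variances $v(Z_u)$. If there are infinitely many terms, do so for finite partial sums and pass to the limit. This gives
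\[
\big|\E(f(\Delta_n)\,|\,\F_n)-\E(f(s_n\mathcal N)\,|\,\F_n)\big|\le2C_f\sum_{|u|=n}g(Z_u),
\]
and the right-hand side is a.s.\ summable in $n$. Now use \eqref{eq:sn} and the bounds $ce^{-y^2}\le\Prob(|\mathcal N|>y)\le2e^{-y^2/2}$. The hypothesis of \eqref{eq:up} implies $\sum_n\Prob(|\Delta_n|>2x\,|\,\F_n)<\infty$. That of \eqref{eq:low} implies $\sum_n\Prob(|\Delta_n|>x\,|\,\F_n)=\infty$. L\'evy's Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:terms}]
By \eqref{eq:rDelta}, $(1-e^{-a})L\le L'\le(1+e^{-a})L$, so it suffices to consider $L'$. Part (a) follows from Theorem \ref{Thm:series}. In Cases (I) and (II), $L'=\infty$ a.s.\ on $\Surv$ by Lemma \ref{Lem:cases}. Assume Case (III).

If $\Lambda^*<\infty$, then by Lemma \ref{Lem:Q}(b) the series in \eqref{eq:up} converges whenever $x^2>2\sigma^2\Theta\Lambda^*$. Hence
\begin{equation}\label{eq:Lup}
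L'\le2\sigma\sqrt{2\Theta\Lambda^*}\qquad\text{a.s.}
\end{equation}

Suppose that $\Lambda^*>0$ and let $0<\lambda<\Lambda^*$. There are infinitely many integers $N$ with $R(N)\le\lambda^{-1}\log N$. By Lemma \ref{Lem:Q}(a), a.s.\ on $\Surv$ there is a random $\kappa>0$, not depending on $\lambda$, such that $Q_n\ge\kappa/R(n)$ for all large $n$. For every large $N$ as above we then have
\[
Q_n\ge\frac{\kappa\lambda}{\log N},\qquad N/2\le n\le N .
\]
If $8x^2\le\sigma^2\kappa\lambda$, the terms of the series in \eqref{eq:low} with these indices are at least $1/N$, so the series diverges. Letting $\lambda\uparrow\Lambda^*$, we obtain
\begin{equation}\label{eq:Llow}
L'\ge\sigma\sqrt{\kappa\Lambda^*/8}\qquad\text{a.s.\ on }\Surv .
\end{equation}

By \eqref{eq:Lup} and \eqref{eq:Llow}, a.s.\ on $\Surv$, $L'$ is zero, positive and finite, or infinite according as $\Lambda^*$ is. Lemma \ref{Lem:R} now gives (b) when $\E T_1=0$, and the remaining case of (c) when $\E T_1>0$.
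\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:rate}]
Denote the infimum by $\rho$. Taking $r=1$ shows $\rho\le1$, and the upper limit is also at most $1$. If $\rho<e^{-a}<1$, then $e^am^{1/r}(r)<1$ and $\E W_1^r<\infty$ for some $r\in(0,2]$. If $r=2$, continuity of $m$ on $[1,2]$ allows us to take $r<2$ instead. By Theorem \ref{Thm:terms}(a), the upper limit is at most $e^{-a}$ a.s. If $e^{-a}<\rho$, neither (iv) nor \eqref{eq:E} holds. By Theorem \ref{Thm:terms}(c), the upper limit is then at least $e^{-a}$ a.s.\ on $\Surv$. It remains to let $a$ run through the positive rationals.
\end{proof}

\end{document}
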